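\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\sort}{{\rm sort}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\av}{{\rm av}}
\newcommand{\id}{{\rm id}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\bfr}{{\mathbf r}}
\newcommand{\bfS}{{\mathbf S}}
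\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\gD}{{\mathfrak D}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\rest}{{\restriction}}
\numberwithin{equation}{section}

\begin{document}

\title{Naturality, definability and functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare definable constructions on structures with functorial ones, and obtain three results. First, one Cohen forcing makes natural all constructions of a given size that are uniformisable with ground model parameters. Second, an Easton product of Cohen forcings gives a model of ZFC in which every uniformisable construction, of any size and with any parameters, is natural, and is even uniformised by a definable functor on isomorphisms. This answers a question of Hodges and Shelah, and strengthens the weak naturality statement of Asgharzadeh, Golshani and Shelah. Finally, natural constructions need not be uniformisable in this model, whereas the reverse Easton iteration used by the latter authors, when performed over $L$, makes every construction uniformisable.
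\end{abstract}

\maketitle

\section{Introduction}

Our goal is to determine how far a construction which is definable in set theory must be natural in the sense of Eilenberg and Mac Lane \cite{EM}. This topic was studied by Friedman \cite{Fr}, by Hodges and Shelah \cite{HS1,HS2}, and by Asgharzadeh, Golshani and Shelah \cite{AGS}.

Let $\cK$ be a class of two-sorted models which is closed under isomorphism, and put $\cK_1=\{\sort_1(\gB):\gB\in\cK\}$. A \emph{solution} of $\cK$ is a class function $F:\cK_1\to\cK$, definable with set parameters, such that $\sort_1(F(\gA))=\gA$ for all $\gA$. It is \emph{functorial} if it comes with a definable assignment $f\mapsto F(f)$ on the isomorphisms between members of $\cK_1$ such that:
\begin{enumerate}
\item for $f:\gA\to\gA'$, the map $F(f)$ is an isomorphism and the square
$$\xymatrix{
\gA\ar[d]_{f}\ar[r]^-{\subseteq}&F(\gA)\ar[d]^{F(f)}\\
\gA'\ar[r]^-{\subseteq}&F(\gA')}$$
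commutes;
\item $F(f'f)=F(f')F(f)$ whenever $f'f$ is defined.
\end{enumerate}

Following \cite{HS2}, we call $\cK$ a \emph{construction} if, for $\gB,\gB'\in\cK$, every isomorphism $\sort_1(\gB)\to\sort_1(\gB')$ extends to an isomorphism $\gB\to\gB'$. A construction is \emph{uniformisable} if it has a solution. It is \emph{natural} if, for each $\gB\in\cK$, the restriction map
\[
\varphi_{\gB}:\Aut(\gB)\longrightarrow\Aut(\sort_1(\gB))
\]
has a \emph{lifting}, that is, a right inverse which is a homomorphism. It is \emph{weakly natural} if each $\varphi_\gB$ has a right inverse which respects the unit and inverses, and is a homomorphism modulo the center of $\Aut(\gB)$.

The field of fractions of a domain is functorial, while the algebraic closure of a field is not natural \cite{HS1}. The passage from a field with $8$ elements to its cubic extension is weakly natural but not natural, since the restriction map is $\bbZ/9\bbZ\to\bbZ/3\bbZ$.

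If $V=L$, then every construction is uniformisable. So the implication from uniformisability to naturality can at best be consistent. Hodges and Shelah conjectured in \cite{HS1} that the two notions coincide in some model of ZFC. They refuted this in \cite[Theorem 4.3]{HS2}, using a construction with a proper class of isomorphism types. In the positive direction, \cite[Theorem 5.1]{HS2} gives a generic extension in which uniformisable constructions are weakly natural, provided that their size is bounded in advance and their parameters lie in the ground model. This leaves the following.

\begin{question}\label{Q}
Is there a model of ZFC in which every uniformisable construction, with no restriction on size or parameters, is
\begin{enumerate}
\item[(i)] weakly natural?
\item[(ii)] natural?
\end{enumerate}
\end{question}

A positive answer to (i) is conjectured in \cite{HS2}; see \cite[Conjecture 1.3]{AGS}. Part (ii) is raised in \S 2 of the preprint version of \cite{HS2}. The closest earlier work is \cite{AGS}. Its Theorem 1.2 says that, given a cardinal $\chi$ and one construction with a single isomorphism type and no lifting, there is a forcing extension in which that construction has no solution with a parameter in $\cH(\chi)$. Its \S 4 claims a positive answer to (i), by a reverse Easton iteration. We answer (ii) positively, with a stronger conclusion, and without using the results of \cite{AGS}.

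In \S 2 we recall the method of averages from \cite{HS1}. In \S 3 we prove a rigidity property of names for Cohen forcing. Its first consequence is a form of \cite[Theorem 1.2]{AGS} for all constructions of a given size at once.

\begin{theorem}\label{local}
Let $\chi$ be an infinite cardinal and $\nu=2^\chi$. Let $N$ be a generic extension of $V$ by $\Add(\nu^+,(2^\nu)^+)$, and let $\gB\in V$ be a two-sorted model of size at most $\chi$. If, in $N$, the class of copies of $\gB$ has a solution definable from a parameter in $V$, then $\varphi_\gB$ has a lifting in $V$.
\end{theorem}

Our main result is proved in \S 4. Call a solution $F$ \emph{bounded} if, for each $\gA\in\cK_1$, the cardinalities of the models $F(\gA')$ with $\gA'\cong\gA$ have an upper bound. Every solution of a construction is bounded.

\begin{theorem}[Functoriality]\label{main}
Assume GCH, and let $\chi$ be an infinite regular cardinal. There are a class generic extension $N\models{\rm ZFC}$ preserving GCH, cofinalities and $\cH(\chi)$, and a set $\bfr\in N$, such that the following holds in $N$.

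Let $\cK$ be any class of two-sorted models closed under isomorphism. If $\cK$ has a bounded solution definable from a parameter $\bfp$, then $\cK$ has a functorial solution definable from $\bfp$ and $\bfr$.

If $V=L$ and $\chi=\aleph_0$, then $\bfr$ can be omitted.
\end{theorem}

\begin{corollary}\label{cor}
In the model $N$ of Theorem \ref{main}:
\begin{enumerate}
\item a construction is uniformisable if and only if it has a functorial solution;
\item every uniformisable construction is natural;
\item a construction with only a set of isomorphism types is uniformisable if and only if it is natural.
\end{enumerate}
\end{corollary}

Thus the conjecture of \cite{HS1} holds for constructions with a set of isomorphism types. By \cite[Theorem 4.3]{HS2}, this restriction cannot be dropped from (3). Boundedness cannot be dropped from Theorem \ref{main} either; see Remark \ref{unbounded}.

It is a theorem of ZFC that a natural construction with a set of isomorphism types is uniformisable \cite[Theorem 3]{HS1}. Hodges and Shelah asked about two improvements.

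\begin{problem}\label{P}
(See \cite[Problems (A) and (B)]{HS1}.)
\begin{enumerate}
\item[(i)] Does this remain true for a proper class of isomorphism types?
\item[(ii)] Do the parameters of the construction suffice to define a solution?
\end{enumerate}
\end{problem}

In \S 5 we show that both parts are independent of ZFC.

\begin{theorem}[Uniformity]\label{unif}
\leavevmode
\begin{enumerate}
\item In the model $N$ of Theorem \ref{main}, both parts of Problem \ref{P} have negative answers.
\item In the extension of $L$ by the reverse Easton iteration of \cite[\S 4]{AGS}, every construction definable from a parameter $\bfp$ has a solution definable from $\bfp$.
\end{enumerate}
\end{theorem}

This corrects two assertions of \cite{AGS}. By (1), the positive answer to Problem \ref{P} stated in \cite[Theorem 1.5]{AGS} is not provable in ZFC. By (2), the argument of \cite[\S 4]{AGS} does not settle Question \ref{Q}(i); Remark \ref{gap} locates the gap. As far as we know, Theorem \ref{main} therefore gives the first proof of that part as well.

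The use of generic copies of a structure is taken from \cite{HS2}. The rigidity argument of \S 3 is modelled on Popa's cocycle superrigidity for Bernoulli shifts \cite{Po}, where a cocycle is untwisted by comparing it with an independent copy of itself. No ergodic theory is needed. Our references for model theory and forcing are \cite{Ho} and \cite{Je}.

\section{Constructions and their solutions}

This section fixes conventions and collects the elementary implications. Classes are definable with set parameters, so assertions about all classes are schemes. The members of a class $\cK$ have a common vocabulary, which is a set and is counted among the parameters. Replacing functions by their graphs, we take the vocabulary to be relational. The two sorts of a model $\gB$ are disjoint, and $\sort_1(\gB)$ is the first sort with the relations that involve only that sort. We write $\cH(\chi)$ for the set of sets whose transitive closure has size less than $\chi$.

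\begin{definition}
An \emph{$\gA$-system} is a family $\bfS=\langle\gB_i,e_i,m_{i,j}:i,j\in I\rangle$, where $I$ is a nonempty set, the $\gB_i$ are two-sorted models, and
\[
e_i:\gA\to\sort_1(\gB_i),\qquad m_{i,j}:\gB_j\to\gB_i
\]
are isomorphisms satisfying $m_{i,j}m_{j,k}=m_{i,k}$ and $m_{i,j}e_j=e_i$.
\end{definition}

The next lemma is the averaging device of \cite[Theorem 3]{HS1}.

\begin{lemma}\label{average}
From an $\gA$-system $\bfS$ one can define, uniformly, a model $\av(\bfS)$ with first sort $\gA$, and isomorphisms $\pi_i:\av(\bfS)\to\gB_i$ which extend $e_i$ and satisfy $\pi_i=m_{i,j}\pi_j$.

Suppose also that $f:\gA\to\gA'$ is an isomorphism, $\bfS'$ is an $\gA'$-system, and $t:I\to I'$ is a bijection with
\[
\gB'_{t(i)}=\gB_i,\qquad m'_{t(i),t(j)}=m_{i,j},\qquad e'_{t(i)}f=e_i.
\]
Then $(\pi'_{t(i)})^{-1}\pi_i$ is an isomorphism $\av(\bfS)\to\av(\bfS')$ which extends $f$ and does not depend on $i$. This assignment respects composition of the pairs $(f,t)$.
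\end{lemma}

\begin{proof}
The second sort of $\av(\bfS)$ consists of the pairs $(\gA,\bar b)$, where $\bar b=\langle b_i:i\in I\rangle$, each $b_i$ is in the second sort of $\gB_i$, and $m_{i,j}(b_j)=b_i$ for all $i,j$. Let $\pi_i$ be $e_i$ on $\gA$, and let $\pi_i(\gA,\bar b)=b_i$. Each $\pi_i$ is a bijection, and $\pi_i=m_{i,j}\pi_j$. Hence the relations obtained by pulling back along $\pi_i$ do not depend on $i$. The second paragraph follows from the equations $\pi_i=m_{i,j}\pi_j$ and $\pi'_{t(i)}=m_{i,j}\pi'_{t(j)}$.
\end{proof}

\begin{lemma}\label{easy}
Let $\cK$ be a construction.
\begin{enumerate}
\item Every solution of $\cK$ is bounded.
\item If $\cK$ has a functorial solution, then $\cK$ is natural.
\item {\rm(Hodges--Shelah)} If $\cK$ is natural and has only a set of isomorphism types, then it has a functorial solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gA'\cong\gA$, then $F(\gA')\cong F(\gA)$.

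(2) The map $f\mapsto F(f)$ is a lifting of $\varphi_{F(\gA)}$, and every member of $\cK$ is isomorphic to some $F(\gA)$.

(3) Take as a parameter a set containing, for each isomorphism type in $\cK$, one pair $(\gB,\psi)$, where $\gB$ has that type and $\psi$ is a lifting of $\varphi_\gB$. Given $\gA\in\cK_1$, exactly one of these pairs has $\sort_1(\gB)\cong\gA$. Let $I$ be the set of isomorphisms $i:\gA\to\sort_1(\gB)$, and put $\gB_i=\gB$, $e_i=i$ and $m_{i,j}=\psi(ij^{-1})$. Let $F(\gA)$ be the average of this system. For an isomorphism $f$, apply Lemma \ref{average} with $t(i)=if^{-1}$.
\end{proof}

Corollary \ref{cor} follows at once from Theorem \ref{main} and Lemma \ref{easy}.

\begin{remark}\label{unbounded}
Every functorial solution is bounded. On the other hand, for a two-element set $A$, let $F(A)$ have first sort $A$ and, as second sort, a copy of the transitive closure of $A$ with its membership relation. Link the sorts by the inclusion map. Then $F$ is a solution of the class of all copies of the models $F(A)$. These models are rigid and their first sorts are not, so this class has no functorial solution.
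\end{remark}

\section{From solutions to liftings}

The main result of this section is Proposition \ref{functor}, which extracts a coherent family of isomorphisms from a solution in a Cohen extension. For the sake of \S 4, we allow the forcing to be computed in an inner model.

\begin{hypothesis}\label{hyp}
Let $V\subseteq W$ be transitive models of ZFC with the same ordinals. In $W$, let $\nu$ be an infinite cardinal and let $\theta>\nu^+$ be regular. Let $\Delta\in V$ be the free abelian group with basis $\langle d_\alpha:\alpha<\theta\rangle$, and let
\[
\bbQ=\{q\in V: q\text{ is a partial function from $\Delta$ to $\nu$ and }|q|^V\le\nu\},
\]
ordered by reverse inclusion. Let $h:\Delta\to\nu$ be $\bbQ$-generic over $W$, and $N=W[h]$. We assume that
\begin{enumerate}
\item[(a)] $\bbQ$ has the $\theta$-c.c.\ in $W$;
\item[(b)] $W$ and $N$ have the same subsets of $\nu$.
\end{enumerate}
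\end{hypothesis}

Names and forcing are taken in $W$. We identify two names if they are forced to be equal, using Scott's trick, and we omit checks from canonical names. The group $\Delta$ acts on $\bbQ$ by
\[
(\delta q)(x)=q(x-\delta),
\]
and hence it acts on names.

\begin{definition}
A subgroup of $\Delta$ is \emph{large} if it belongs to $W$ and has size greater than $\nu$ there. A name is \emph{tame} if its $\Delta$-orbit has size at most $\nu$ in $W$. A set $X\in N$ is \emph{small} if $2^{|X|}\le\nu$ in $N$.
\end{definition}

\begin{lemma}\label{ergodic}
Let $\Lambda$ be a large subgroup of $\Delta$.
\begin{enumerate}
\item For each $q\in\bbQ$, the set $\{\delta q:\delta\in\Lambda\}$ is predense.
\item A statement about $\Lambda$-invariant names is decided by the empty condition.
\item A statement about finitely many tame names is decided by the empty condition.
\end{enumerate}
\end{lemma}

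\begin{proof}
Given $r\in\bbQ$, choose $\delta\in\Lambda$ outside the set of differences $\dom(r)-\dom(q)$, which has size at most $\nu$. Then $\delta q$ and $r$ have disjoint domains. This gives (1). If $q$ forces a statement as in (2), then so does $\delta q$ for every $\delta\in\Lambda$, so (2) follows from (1). The common stabilizer of finitely many tame names has index at most $\nu$, and is therefore large. This gives (3).
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
Let $\dot X$ be a $\Delta$-invariant name whose value $X$ is small. Then every element of $X$ is the value of a tame name which is forced to belong to $\dot X$.
\end{lemma}

\begin{proof}
Let $\lambda=|X|^N$, and let $S$ be the group of permutations of $\lambda$. By Hypothesis \ref{hyp}(b), $S$ is the same in $W$ and in $N$, and $|S|\le\nu$ in $W$. By Lemma \ref{ergodic}(2), it is forced that $\lambda$ has no new permutations and that $|\dot X|=\lambda$. We now work in $W$.

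Let $\varepsilon$ be a name forced to be a bijection from $\lambda$ onto $\dot X$. For $\delta\in\Delta$, let $c_\delta$ be the name for $\varepsilon^{-1}\circ\delta\varepsilon$. It is forced that $c_\delta\in S$ and that
\begin{equation}\label{cocycle}
c_\delta\cdot\delta(c_\gamma)=c_{\delta+\gamma}=c_\gamma\cdot\gamma(c_\delta)\qquad(\gamma,\delta\in\Delta).
\end{equation}

\begin{claim}\label{decide}
There are $q\in\bbQ$ and a large subgroup $\Lambda_1$ such that the conditions $\delta q$, for $\delta\in\Lambda_1$, have pairwise disjoint domains, and $q\cup\delta q$ decides $c_\delta$ for each $\delta\in\Lambda_1$.
\end{claim}

\begin{proof}
For each $\delta$, fix a maximal antichain $I_\delta$ of conditions deciding $c_\delta$. It has size less than $\theta$. Since $\theta$ is regular, a closure argument gives an $\alpha$ with $\nu^+\le\alpha<\theta$ such that the subgroup $\Lambda$ generated by $\{d_\beta:\beta<\alpha\}$ satisfies
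\[
\delta\in\Lambda\text{ and }a\in I_\delta\quad\Longrightarrow\quad\dom(a)\subseteq\Lambda.
\]
Put $s=d_\alpha$, and choose $q\in\bbQ$ and $k\in S$ with $q\Vdash c_s=k$. Let $\Lambda_1$ be generated by those $d_\beta$, $\beta<\alpha$, which have coefficient $0$ in every element of $\dom(q)$. Then $\Lambda_1$ is large, and the $\Lambda_1$-translates of $\dom(q)$ are pairwise disjoint.

Fix $\delta\in\Lambda_1$, and let $t=q\cup\delta q$. Then $t$ forces $c_s=\delta(c_s)=k$. By \eqref{cocycle},
\[
t\Vdash c_\delta=k\cdot s(c_\delta)\cdot k^{-1}.
\]
Choose $r$ in the maximal antichain $sI_\delta$ compatible with $t$. Since $r$ decides $s(c_\delta)$, the condition $t\cup r$ decides $c_\delta$. Now $\dom(r)$ is contained in $s+\Lambda$, which is disjoint from $\Lambda$. So every $a\in I_\delta$ compatible with $t$ is compatible with $t\cup r$. All such $a$ therefore give $c_\delta$ the same value, and $t$ decides $c_\delta$.
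\end{proof}

\begin{claim}\label{untwist}
There are a large subgroup $\Lambda_2$ and a $\Lambda_2$-invariant name $\varepsilon'$ forced to be a bijection from $\lambda$ onto $\dot X$.
\end{claim}

\begin{proof}
Take $q$ and $\Lambda_1$ from Claim \ref{decide}. For $\delta\in\Lambda_1$, let $\rho(\delta)\in S$ be the value which $q\cup\delta q$ gives to $c_\delta$. For $\gamma,\delta\in\Lambda_1$, the condition $q\cup\delta q\cup(\delta+\gamma)q$ forces
\[
c_\delta=\rho(\delta),\qquad\delta(c_\gamma)=\rho(\gamma),\qquad c_{\delta+\gamma}=\rho(\delta+\gamma).
\]
By \eqref{cocycle}, $\rho$ is a homomorphism. As $|S|\le\nu$, its kernel $\Lambda_2$ is large.

For $\gamma,\delta\in\Lambda_2$ we have $q\cup(\delta-\gamma)q\Vdash\varepsilon=(\delta-\gamma)\varepsilon$. Translating by $\gamma$ gives
\[
\gamma q\cup\delta q\Vdash\gamma\varepsilon=\delta\varepsilon.
\]
The set $\{\delta q:\delta\in\Lambda_2\}$ is predense. So there is a unique name $\varepsilon'$ such that $\delta q\Vdash\varepsilon'=\delta\varepsilon$ for all $\delta\in\Lambda_2$. For $\gamma\in\Lambda_2$ the name $\gamma\varepsilon'$ has the same property, and hence $\gamma\varepsilon'=\varepsilon'$.
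\end{proof}

Let $\delta\in\Delta$ be arbitrary. Since $\Delta$ is abelian, $\delta\varepsilon'$ is $\Lambda_2$-invariant too. By Lemma \ref{ergodic}(2), the empty condition decides which element of $S$ is $(\varepsilon')^{-1}\circ\delta\varepsilon'$. Thus $\Delta$ permutes the names $\varepsilon'(i)$, for $i<\lambda$. These names are therefore tame, and their values exhaust $X$.
\end{proof}

\begin{notation}
For $U\subseteq\nu$, put
\[
U^*=\{h^{-1}[U]+\delta:\delta\in\Delta\},
\]
and let $\dot U^*$ be the corresponding name. It is $\Delta$-invariant.

The map $U\mapsto U^*$ is forced to be injective. Indeed, let $\xi\in U\setminus U'$. For each $\delta$, genericity gives an $x$ with $h(x)=h(x-\delta)=\xi$, and so $h^{-1}[U]\ne h^{-1}[U']+\delta$.

If $\gC\in W$ is a structure whose elements are subsets of $\nu$, we write $\gC^*$ for its copy along $U\mapsto U^*$, and $\dot\gC^*$ for the name of this copy. An isomorphism $f:\gC\to\gD$ between two such structures is \emph{induced} if there is a permutation $\sigma\in V$ of $\nu$ with $f(U)=\sigma[U]$ for all $U\in\gC$.
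\end{notation}

\begin{proposition}\label{functor}
In $N$, let $F$ be a solution of $\cK$ definable from $\bfp\in W$. Call $\gC\in\cK_1\cap W$ admissible if its elements are subsets of $\nu$ and $F(\gC^*)$ is small. One can assign
\begin{enumerate}
\item[(a)] to each admissible $\gC$, a model $\gM_\gC\in W$ which is isomorphic in $N$ to $F(\gC^*)$, and an isomorphism $e_\gC:\gC\to\sort_1(\gM_\gC)$;
\item[(b)] to each induced isomorphism $f:\gC\to\gD$ of admissible structures, an isomorphism $\gM_f:\gM_\gC\to\gM_\gD$,
\end{enumerate}
so that $\gM_fe_\gC=e_\gD f$ and $\gM_{f'f}=\gM_{f'}\gM_f$. These objects are defined in $W$ from $\bfp$, $\bbQ$, $\Delta$ and the set of permutations of $\nu$ in $V$, by formulas depending only on the formula for $F$. In particular, their definition does not mention $h$.
\end{proposition}

\begin{proof}
(a) By Lemma \ref{ergodic}(2), it is forced that the formula for $F$ assigns to $\dot\gC^*$ a unique model, and that the first sort of this model is $\dot\gC^*$. Let $\dot\gB_\gC$ be its name. Any automorphism of $\bbQ$ in $W$ which sends $\dot\gC^*$ to $\dot\gD^*$ sends $\dot\gB_\gC$ to $\dot\gB_\gD$. In particular, $\dot\gB_\gC$ is $\Delta$-invariant.

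Let $\gM_\gC$ consist of the tame names which are forced to be elements of $\dot\gB_\gC$. A name belongs to a sort, or a tuple of names satisfies a relation, if the empty condition forces this. By Lemma \ref{ergodic}(3), evaluation of names is an embedding of $\gM_\gC$ into $F(\gC^*)$; so $\gM_\gC$ is a set. By Lemma \ref{rigid}, the embedding is onto. Put $e_\gC(U)=\dot U^*$.

(b) A permutation $\sigma\in V$ of $\nu$ acts on $\bbQ$ by $q\mapsto\sigma\circ q$. This action commutes with $\Delta$, so it preserves tameness. It sends the name for $h$ to the name for $\sigma^{-1}\circ h$, and hence sends the name for $U^*$ to the name for $(\sigma[U])^*$. Thus, if $\sigma$ induces $f:\gC\to\gD$, then its action on names restricts to an isomorphism $\gM_f:\gM_\gC\to\gM_\gD$ with $\gM_fe_\gC=e_\gD f$.

It remains to show that $\gM_f$ does not depend on $\sigma$, since the law for compositions then follows. This is the content of the next claim.

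\begin{claim}\label{kernel}
If $\sigma[U]=U$ for all $U\in\gC$, then $\sigma$ acts trivially on $\gM_\gC$.
\end{claim}

\begin{proof}
The group $\Delta$ acts on $\gM_\gC$, and this set has at most $\nu$ permutations. So there are $\alpha\ne\beta$ such that $s=d_\alpha-d_\beta$ acts trivially on it. Let $\ell:\Delta\to\bbZ$ give the coefficient of $d_\alpha$. Then $\ell\in V$ and $\ell(s)=1$. Define an automorphism $T$ of $\bbQ$ by
\[
(Tq)(x)=\sigma^{\ell(x)}(q(x)).
\]
Evaluating both sides at a condition, we get
\begin{equation}\label{commutator}
T\delta=\sigma^{\ell(\delta)}\delta T\qquad(\delta\in\Delta).
\end{equation}
Every power of $\sigma$ preserves each $U\in\gC$, so $T$ fixes the name for $h^{-1}[U]$. Hence $T$ fixes $\dot\gC^*$ and $\dot\gB_\gC$. By \eqref{commutator}, the $\Delta$-orbit of $T\dot x$ is contained in
\[
\{\sigma^nT\delta\dot x:n\in\bbZ,\ \delta\in\Delta\},
\]
so $T$ preserves tameness. The same applies to $T^{-1}$, with $-\ell$ in place of $\ell$. Thus $T$ permutes $\gM_\gC$. Taking $\delta=s$ in \eqref{commutator}, we obtain $T=\sigma T$ on $\gM_\gC$. So $\sigma$ is the identity there.
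\end{proof}

This completes the proof of the proposition.
\end{proof}

\begin{notation}\label{ju}
Let $\gA$ be a structure with universe $A$, and let $u:\nu\to\mathcal P(A)$ be onto. Put
\[
j_u(a)=\{\xi<\nu:a\in u(\xi)\}\qquad(a\in A).
\]
The map $j_u$ is injective. Let $\gC_u$ be the copy of $\gA$ along $j_u$. For an isomorphism $f:\gA\to\gA'$, put $(f_*u)(\xi)=f[u(\xi)]$. Directly from the definitions,
\begin{equation}\label{transport}
j_{f_*u}\circ f=j_u\quad\text{and}\quad\gC_{f_*u}=\gC_u.
\end{equation}
Also, if $u=u'\circ\sigma$ for a permutation $\sigma\in V$ of $\nu$, then $\sigma$ induces $j_{u'}j_u^{-1}:\gC_u\to\gC_{u'}$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{local}]
Take $W=V$ and $\theta=(2^\nu)^+$. Since $\nu=2^\chi$, the forcing $\bbQ$ is isomorphic to a dense subset of $\Add(\nu^+,\theta)$. It is $\theta$-c.c.\ and adds no $\nu$-sequences, so Hypothesis \ref{hyp} holds.

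Let $\gA=\sort_1(\gB)$. In $V$, choose $u:\nu\to\mathcal P(A)$ with all fibers of size $\nu$. Then $\gC_u$ is admissible. For $f\in\Aut(\gA)$, the fibers of $f_*u$ also have size $\nu$, so $f_*u=u\circ\sigma$ for some permutation $\sigma\in V$. By Notation \ref{ju}, $\sigma$ induces $j_ufj_u^{-1}$. Thus every automorphism of $\gC_u$ is induced, and Proposition \ref{functor} gives a lifting in $V$ for the model $\gM_{\gC_u}$. This model is isomorphic to $\gB$ in $N$. The isomorphism lies in $V$, because no $\chi$-sequences are added.
\end{proof}

\section{A global functoriality result}

In this section we prove Theorem \ref{main}. We use a product of Cohen forcings, so that any one factor can be regarded as the last step. The price is that only permutations from $V$ are available to act on that factor, whereas our structures have new automorphisms. Lemma \ref{complete} overcomes this.

Assume that $V$ satisfies GCH, and let $\chi$ be an infinite regular cardinal.

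\begin{definition}
Let
\[
R=\{\aleph_{\zeta+3}:\zeta\text{ is a limit ordinal and }\aleph_\zeta>\chi\}.
\]
Whenever $\kappa\in R$ is given, we write $\kappa=\nu^+$ and $\nu=\mu^+$. Let $\bbQ_\kappa$ be the forcing of Hypothesis \ref{hyp} for this $\nu$ and for $\theta=\kappa^+$. Let $\bbP$ be the Easton support product of $\langle\bbQ_\kappa:\kappa\in R\rangle$, let $G$ be $\bbP$-generic over $V$, and put $N=V[G]$. We denote subproducts and their generics by subscripts, and set $W_\kappa=V[G_{\ne\kappa}]$.
\end{definition}

Since $\nu=2^\mu$, the forcing $\bbQ_\kappa$ is isomorphic to a dense subset of $\Add(\kappa,\kappa^+)$. So the usual analysis of Easton's forcing applies; see \cite[Chapter 15]{Je}.

\begin{fact}\label{easton}
The models $N$ and $W_\kappa$ satisfy ZFC and GCH, and have the same cofinalities and the same $\cH(\chi)$ as $V$. The axioms hold in $N$ also with a predicate for $V$. For $\kappa\in R$:
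\begin{enumerate}
\item $|\bbP_{<\kappa}|\le\mu$ and $|\bbP_{\le\kappa}|=\kappa^+$;
\item $\cH(\kappa)^N\subseteq V[G_{<\kappa}]$;
\item $V[G_{>\kappa}]$ has the same $\kappa^+$-sequences of ordinals as $V$;
\item $N$ is a $\bbP_{\le\kappa}$-generic extension of $V[G_{>\kappa}]$, and a $\bbQ_\kappa$-generic extension of $W_\kappa=V[G_{>\kappa}][G_{<\kappa}]$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{ground}
For $\kappa\in R$, Hypothesis \ref{hyp} holds for $V$, $W_\kappa$, $\bbQ_\kappa$ and $N$. Moreover, $W_\kappa$ is definable in $(N,\in,V)$ from $\kappa$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Put $V'=V[G_{>\kappa}]$. Clause (b) of the hypothesis follows from Fact \ref{easton}(2). Suppose that $\bbQ_\kappa$ has an antichain of size $\kappa^+$ in $W_\kappa$. Since $|\bbP_{<\kappa}|\le\mu$, one condition of $G_{<\kappa}$ forces $\kappa^+$ many elements into it. So there is such an antichain in $V'$, and hence in $V$. This is impossible, as $\kappa^{<\kappa}=\kappa$ in $V$. Thus (a) holds.

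We next show that a set of ordinals $x\in N$ belongs to $V'$ if and only if
\begin{equation}\label{approx}
x\cap a\in V\text{ for every set of ordinals $a\in V$ with }|a|\le\kappa^+.
\end{equation}
This is an instance of the approximation property of \cite{Ha}. Necessity follows from Fact \ref{easton}(3). Suppose $x\notin V'$, and let $\dot x\in V'$ be a $\bbP_{\le\kappa}$-name for $x$ as a subset of some ordinal. In $V'$, choose for each condition $r$, whenever possible, an ordinal $\xi_r$ such that $r$ does not decide $\xi_r\in\dot x$. This is possible for every $r\in G_{\le\kappa}$. The set $a$ of the chosen ordinals has size at most $\kappa^+$, so $a\in V$. No condition in $G_{\le\kappa}$ decides $\dot x\cap a$. Hence $x\cap a\notin V$, and \eqref{approx} fails.

Finally, $W_\kappa$ is the union of the models $L[x,y]$, where $x\in V'$ is a set of ordinals and $y\in N$ is a subset of $\nu$. Indeed, these models lie in $W_\kappa$ by Fact \ref{easton}(2). Conversely, $x$ can code any given $\bbP_{<\kappa}$-name in $V'$ together with an enumeration of $\bbP_{<\kappa}$, and $y$ can code $G_{<\kappa}$.
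\end{proof}

The following notion imitates completeness under one-one reductions. Part (2) of the lemma after it imitates Myhill's isomorphism theorem \cite{My}.

\begin{definition}
Let $\kappa\in R$, and let $A\in N$ have size at most $\mu$. A map $u:\nu\to\mathcal P(A)$ in $N$ is \emph{complete} if, for every $v:\nu\to\mathcal P(A)$ in $N$, there is an injection $t:\nu\to\nu$ in $V$ with $v=u\circ t$.
\end{definition}

A complete map is onto. If $u$ is complete and $f:A\to A'$ is any bijection in $N$, then $f_*u$ is complete.

\begin{lemma}\label{complete}
Let $\kappa$ and $A$ be as above.
\begin{enumerate}
\item There is a complete map $u:\nu\to\mathcal P(A)$.
\item If $u,u':\nu\to\mathcal P(A)$ are complete, then $u=u'\circ\sigma$ for some permutation $\sigma\in V$ of $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $A$ is a cardinal $\lambda\le\mu$. In $V$, the set $\lambda\times\bbP_{<\kappa}$ has at most $\nu$ subsets. List them as $\langle z_\xi:\xi<\nu\rangle\in V$, each one appearing $\nu$ times, and put
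\[
u(\xi)=\{i<\lambda:(i,r)\in z_\xi\text{ for some }r\in G_{<\kappa}\}.
\]
By Fact \ref{easton}(2), any $v:\nu\to\mathcal P(\lambda)$ in $N$ has a $\bbP_{<\kappa}$-name $\dot v\in V$. In $V$, choose an injection $t$ such that
\[
z_{t(\xi)}=\{(i,r)\in\lambda\times\bbP_{<\kappa}:r\Vdash i\in\dot v(\xi)\}\qquad(\xi<\nu).
\]
Then $v=u\circ t$.

(2) Choose injections $t,t'\in V$ with $u=u'\circ t$ and $u'=u\circ t'$. The proof of the Cantor--Bernstein theorem, carried out in $V$, gives a permutation $\sigma$ such that for every $\xi$, either $\sigma(\xi)=t(\xi)$ or $t'(\sigma(\xi))=\xi$. In both cases $u'(\sigma(\xi))=u(\xi)$.
\end{proof}

\begin{proposition}\label{predicate}
In $N$, let $F$ be a bounded solution of $\cK$ definable from $\bfp$. Then $\cK$ has a functorial solution which is definable in $(N,\in,V)$ from $\bfp$ and $\chi$.
\end{proposition}

\begin{proof}
Given $\gA\in\cK_1$, let $\kappa=\mu^{++}$ be the least member of $R$ such that $\bfp\in\cH(\kappa)$ and $F(\gA')$ has size at most $\mu$ for every $\gA'\cong\gA$. It exists by boundedness, and it depends only on the isomorphism type of $\gA$. Since $\bfp\in W_\kappa$, Lemma \ref{ground} allows us to apply Proposition \ref{functor} over $W_\kappa$.

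Let $I(\gA)$ be the set of all complete maps $u:\nu\to\mathcal P(A)$. It is nonempty by Lemma \ref{complete}(1). For $u\in I(\gA)$, the structure $\gC_u$ belongs to $\cH(\kappa)\subseteq W_\kappa$. It is admissible, as $2^\mu=\nu$. By Lemma \ref{complete}(2) and Notation \ref{ju}, the isomorphism $j_uj_{u'}^{-1}$ is induced for all $u,u'\in I(\gA)$. Put
\[
\gB_u=\gM_{\gC_u},\qquad e_u=e_{\gC_u}\circ j_u,\qquad m_{u,u'}=\gM_{j_uj_{u'}^{-1}}.
\]
By Proposition \ref{functor}, this is an $\gA$-system $\bfS(\gA)$. Define
\[
F'(\gA)=\av(\bfS(\gA)).
\]
This model has first sort $\gA$. It is isomorphic to $F(\gC_u^*)$, so it belongs to $\cK$.

Let $f:\gA\to\gA'$ be any isomorphism in $N$. Then $f_*$ is a bijection from $I(\gA)$ onto $I(\gA')$. By \eqref{transport}, the pair $(f,f_*)$ satisfies the conditions of Lemma \ref{average}. Let $F'(f)$ be the resulting extension of $f$. Since $(f'f)_*=f'_*f_*$, we have $F'(f'f)=F'(f')F'(f)$.

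Apart from $\bfp$ and $\chi$, the definition of $F'$ uses only $V$ and the classes $W_\kappa$. The latter are uniformly definable by Lemma \ref{ground}.
\end{proof}

To remove the predicate for $V$, we use Hamkins' form of the Laver--Woodin theorem on the definability of the ground model.

\begin{fact}\label{laver}
(See \cite[Lemma 13]{Ha} and \cite[\S 1]{FHR}.) A nontrivial forcing of size $\chi$, followed by a ${\le}\chi$-closed forcing, gives an extension with the $\chi^+$-approximation and $\chi^+$-cover properties. If an inner model $M\subseteq N$ of ZFC has these two properties and the same cardinals as $N$, then $M$ is definable in $N$ from $\mathcal P(\chi)^M$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
If $V=L$, then $V$ is definable in $N$ without parameters. So Proposition \ref{predicate} gives the theorem with $\bfr=\chi$, which can be omitted when $\chi=\aleph_0$.

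In general, call the given model of GCH $V_0$, and let $V=V_0[c]$, where $c$ is generic for $\Add(\chi,1)$. This forcing has size $\chi$ and preserves GCH, cofinalities and $\cH(\chi)$. Construct $N$ over $V$ as above. Each $\bbP_{\le\kappa}$ is ${\le}\chi$-closed in $V$, and every set of $N$ lies in some $V[G_{\le\kappa}]$. Hence $V_0\subseteq N$ inherits the $\chi^+$-approximation and $\chi^+$-cover properties from these set extensions. By Fact \ref{laver}, $V$ is definable in $N$ from
\[
\bfr=(\chi,c,\mathcal P(\chi)^{V_0}).
\]
Now apply Proposition \ref{predicate}.
\end{proof}

\section{Uniformity and its failure}

This section treats Problem \ref{P}. The negative answers come from Corollary \ref{cor} and the rigidification method of \cite{HS2}.

\begin{proof}[Proof of Theorem \ref{unif}(1)]
Work in $N$. Let $\cE$ be the class of two-sorted models $(k;E,\iota)$, where $k$ and $E$ are fields with $8$ and $512$ elements, and $\iota:k\to E$ is an embedding. This is a construction whose restriction maps are $\bbZ/9\bbZ\to\bbZ/3\bbZ$. By Corollary \ref{cor}(2), it has no solution.

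For a field $k$ with $8$ elements, let $T_k$ be the transitive closure of $\{k\}$. It contains the elements of the field. Let $\cK^k$ be the class of copies of the models $((T_k,\in);E,\iota)$, with $E$ and $\iota$ as above, and let $\cK$ be the union of the classes $\cK^k$. The structure $(T_k,\in)$ is rigid, and its isomorphism type determines $k$. So $\cK$ and all the $\cK^k$ are natural constructions. Any member of $\cK$ with first sort $(T_k,\in)$ gives, by restriction, a member of $\cE$ with first sort $k$.

It follows that $\cK$ has no solution. This answers Problem \ref{P}(i).

Suppose that for every $k$, some member of $\cE$ with first sort $k$ is ordinal definable from $k$. Choosing the least one in the canonical well-ordering of ${\rm OD}(k)$ would give a solution of $\cE$. So this fails for some $k$. For that $k$, the natural construction $\cK^k$ has one isomorphism type and is definable from $k$, but it has no solution definable from $k$ and ordinals. This answers Problem \ref{P}(ii).
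\end{proof}

We turn to the positive answers. From now on the ground model is $L$. As in \cite[\S 4]{AGS}, let $\langle\bbI_\alpha:\alpha\in{\rm Ord}\rangle$ be the reverse Easton iteration which, at each infinite cardinal $\lambda$, forces with the partial functions from $(\lambda^{++})^3$ to $2$ of size at most $\lambda$, and which is trivial at the other stages. Let $N^*$ be the resulting extension. We identify names for conditions when they are forced to be equal, and write $q\le_\beta p$ if $q\le p$ and $q\rest\beta=p\rest\beta$. For a filter $g$, put $g\rest\beta=\{p\rest\beta:p\in g\}$. We need the following standard properties; see \cite{Ba} and \cite[Chapter 21]{Je}.

\begin{fact}\label{iteration}
The model $N^*$ satisfies ZFC and GCH, and has the same cofinalities and $\omega$-sequences of ordinals as $L$. Let $\mu<\beta<\gamma=\mu^{+\omega}$ be infinite cardinals.
\begin{enumerate}
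\item $|\bbI_\beta|\le\beta^+$, and $\bbI_\gamma$ is countably closed. Every subset of $\gamma$ in $N^*$ belongs to the intermediate extension by $\bbI_\gamma$.
\item If $g\subseteq\bbI_\gamma$ is generic over $L$, then $g$ is determined by its proper restrictions, and every subset of $\beta$ in $L[g]$ belongs to $L[g\rest\beta]$.
\item In $L$, every $\le_\beta$-decreasing sequence in $\bbI_\gamma$ of length at most $\beta$ has a $\le_\beta$-lower bound.
\item If $p\in\bbI_\gamma$ and $\dot b$ is an $\bbI_\gamma$-name for an element of $2$, then there are $q\le_\beta p$ and an $\bbI_\beta$-name $\dot c$ for an element of $2$ such that $q\Vdash\dot b=\dot c$.
\end{enumerate}
\end{fact}

Clause (4) is the maximal principle, applied to the factorization of $\bbI_\gamma$ at $\beta$.

\begin{proposition}\label{tree}
In $N^*$, let $\gamma=\mu^{+\omega}$ for an infinite cardinal $\mu$. Let $Y_\gamma$ be the set of $L$-generic filters $g\subseteq\bbI_\gamma$ such that $\cH(\gamma)\subseteq L[g]$. Then $Y_\gamma$ is nonempty, and it is the vertex set of a tree (a connected graph without cycles) with oriented edges which is definable from $\gamma$.
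\end{proposition}

\begin{proof}
The set $Y=Y_\gamma$ is nonempty by Fact \ref{iteration}(1). Take $\mu$ least, and put $\beta_n=\mu^{+(n+1)}$. We identify a generic $g\subseteq\bbI_\gamma$ with the sequence of its restrictions $g_n=g\rest\beta_n$.

A \emph{code} is a sequence $f=\langle f_n:n<\omega\rangle\in L$ with $f_n\subseteq\bbI_{\beta_n}\times\bbI_{\beta_{n+1}}$. It acts on sequences $x$ of sets $x_n\subseteq\bbI_{\beta_n}$ by
\[
f(x)_n=\{a:(a,b)\in f_n\text{ for some }b\in x_{n+1}\}.
\]
A \emph{word} is a nonempty finite sequence of codes, acting by composition. If $s$ is a word of length $k$, then $s(x)_n$ is computed from $x_{n+k}$ by a relation belonging to $L$.

For any $g,g'\in Y$ there is a code $f$ with $g'=f(g)$. Indeed, $g'_n$ is coded by a subset of $\beta_{n+1}$. So it lies in $L[g]$, and hence in $L[g_{n+1}]$. A name for it gives $f_n$. The sequence of the $f_n$ lies in $L$, since no $\omega$-sequences of ordinals were added.

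By GCH there are $\gamma^{\aleph_0}=\gamma^+$ codes. Let $\langle f^\xi:\xi<\gamma^+\rangle$ be their $<_L$-least enumeration. For $\alpha\le\gamma^+$, let $E_\alpha$ be the equivalence relation on $Y$ generated by the pairs $(g,g')$ such that
\[
g'=f^\xi(g)\text{ and }g=f^\zeta(g')\text{ for some }\xi,\zeta<\alpha.
\]
This is a continuous increasing sequence, $E_0$ is equality, and $E_{\gamma^+}=Y\times Y$.

Fix $\alpha<\gamma^+$. A \emph{task} is a tuple $(s,s',m,r,r')$, where $s,s'$ are words in $\{f^\xi:\xi<\alpha\}$, $m<\omega$, and $r,r'$ are incompatible conditions of $\bbI_{\beta_m}$. A condition $p\in\bbI_\gamma$ \emph{settles} this task if there are no $g,g'\in Y$ such that
\begin{equation}\label{task}
p\in g\cap g',\quad r\in g_m,\quad r'\in g'_m,\quad g'=s(g),\quad g=s'(g').
\end{equation}
Any extension of such a condition also settles the task.

\begin{claim}\label{step}
There is an operation in $L$ which, given a task $(s,s',m,r,r')$, an $n\ge m$ and a condition $p$, produces a condition $p'\le_{\beta_n}p$ settling the task.
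\end{claim}

\begin{proof}
We define $p'$ in $L$, making least choices throughout. Let $k$ be the length of $s'$, and let $\eta=\beta_{n+k}$. Each condition of $\bbI_\eta$ forces at most $\eta$ points into $\dom(p(\eta))$, and $|\bbI_\eta|\le\eta^+$. So some $z\in(\eta^{++})^3$ is forced to lie outside this domain. If $x\subseteq\bbI_{\eta^+}$ is generic over $L$, let $b(x)$ be the value at $z$ of the function which $x$ adds at stage $\eta$. For other $x$, let $b(x)=0$.

Let $\dot b$ be the $\bbI_\gamma$-name for $b(s(\dot g)_{n+k+1})$, where $\dot g$ names the generic filter. By Fact \ref{iteration}(4), there are $q\le_{\beta_n}p$ and an $\bbI_{\beta_n}$-name $\dot c$ with $q\Vdash\dot b=\dot c$.

The set $s'(\dot g)_n$ is computed from $\dot g_{n+k}$. So there is an $\bbI_\eta$-name $\dot d$ for the number $1-\dot c[s'(\dot g)_n]$, taken to be $0$ if $s'(\dot g)_n$ is not generic. Let $q'\le_{\beta_n}p$ be obtained from $p$ by adding the value $\dot d$ at $z$ to $p(\eta)$.

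Now mix $q$ and $q'$. Put $p'\rest\beta_n=p\rest\beta_n$. For $\xi\ge\beta_n$, let $p'(\xi)$ be a name which equals $q(\xi)$ if $r\in\dot g_m$, and equals $q'(\xi)$ otherwise. Then $p'\le_{\beta_n}p$.

Suppose that $g,g'$ satisfy \eqref{task} for $p'$. As $r\in g_m$ and $r\notin g'_m$, we have $q\in g$ and $q'\in g'$. From $q\in g$ and $g'=s(g)$ we get
\[
b(g'_{n+k+1})=\dot c[g_n].
\]
From $q'\in g'$ and $g=s'(g')$ we get
\[
b(g'_{n+k+1})=1-\dot c[g_n].
\]
This is a contradiction.
\end{proof}

\begin{claim}\label{isolate}
For each $E_\alpha$-class $Z$, some condition belongs to exactly one member of $Z$.
\end{claim}

\begin{proof}
There are at most $\gamma$ tasks. In $L$, divide them into sets $T_n$, for $n<\omega$, so that $|T_n|\le\beta_n$ and each task in $T_n$ has $m\le n$. Starting from any condition, treat $T_0,T_1,\ldots$ in turn. For the tasks in $T_n$, apply Claim \ref{step} with this $n$, and use Fact \ref{iteration}(3) at limits. Finally, take a lower bound by countable closure. This produces a dense set $D\in L$ of conditions which settle all tasks.

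Let $g\in Z$ and $p\in g\cap D$. Suppose that $g'\in Z$ is different from $g$. Then $g_m\ne g'_m$ for some $m$, so these generic filters contain incompatible conditions $r\in g_m$ and $r'\in g'_m$. Since $g$ and $g'$ are $E_\alpha$-equivalent, there are words $s,s'$ in $\{f^\xi:\xi<\alpha\}$ with $g'=s(g)$ and $g=s'(g')$. As $p$ settles $(s,s',m,r,r')$, we have $p\notin g'$.
\end{proof}

For $\alpha<\gamma^+$ and an $E_\alpha$-class $Z$, take the $<_L$-least condition as in Claim \ref{isolate}, and let $g(Z)$ be the member of $Z$ containing it. We now follow the familiar proof that hyperfinite equivalence relations are treeable. At stage $\alpha$, for each $E_{\alpha+1}$-class $Z'$ and each $E_\alpha$-class $Z\subseteq Z'$ with $g(Z')\notin Z$, add an edge from $g(Z)$ to $g(Z')$.

By induction on $\alpha\le\gamma^+$, the edges added before stage $\alpha$ form a forest whose components are the $E_\alpha$-classes. At a successor step, one component inside $Z'$ is joined to each of the others by a single edge. At a limit we take an increasing union. The case $\alpha=\gamma^+$ gives the required tree.
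\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}(2)]
Work in $N^*$. Let $\cK$ be a construction definable from $\bfp$, and let $\gA\in\cK_1$. Let $\gamma$ be the least cardinal of the form $\mu^{+\omega}$ such that some $\gB\in\cK\cap\cH(\gamma)$ has first sort $\gA$. For $g\in Y_\gamma$, the canonical well-ordering $<_g$ of $L[g]$ well-orders $\cH(\gamma)$. Let $\gB_g$ be the $<_g$-least such $\gB$.

Consider an edge from $g$ to $g'$ in the tree of Proposition \ref{tree}. Since $\cK$ is a construction, there is an isomorphism $\gB_g\to\gB_{g'}$ which is the identity on $\gA$. All these isomorphisms lie in $\cH(\gamma)$; attach the $<_g$-least one to the edge. For arbitrary $g,g'\in Y_\gamma$, define $m_{g',g}$ by composing the attached isomorphisms, or their inverses, along the unique path from $g$ to $g'$. With $e_g=\id_\gA$, this is an $\gA$-system, uniformly definable from $\gA$ and $\bfp$. Let $F(\gA)$ be its average. By Lemma \ref{average}, $F$ is a solution of $\cK$.
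\end{proof}

\begin{remark}\label{gap}
In particular, $N^*$ has uniformisable constructions which are not weakly natural, such as the finite examples of \cite{HS2}. The proof of \cite[Theorem 4.4]{AGS} applies \cite[Theorem 5.1]{HS2} at a successor stage of the iteration. For this, the construction must be uniformisable in that intermediate model. Uniformisability in the final model does not ensure it, because a solution may send a structure of the intermediate model to a structure outside it.
\end{remark}

\end{document}
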